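\documentclass[a4paper,twoside]{article}
\usepackage{a4,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\Om}{\Omega}
\newcommand{\Omc}{{\Om^c}}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\setm}{\setminus}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
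\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\Pa}{P_{\rm ap}}
\newcommand{\uPa}{\overline{P}_{\rm ap}}
\newcommand{\lPa}{\underline{P}_{\rm ap}}
\newcommand{\wt}{\widetilde{w}}
\DeclareMathOperator{\Capp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\aplim}{ap\,lim}
\DeclareMathOperator*{\apliminf}{ap\,lim\,inf}
\DeclareMathOperator*{\aplimsup}{ap\,lim\,sup}

\begin{document}

\title{Approximate Perron solutions and Borel data\\
for nonlocal nonlinear Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We solve the Dirichlet problem for operators of fractional $p$-Laplace type
with arbitrary bounded Borel data, in arbitrary bounded open sets.
To do so, we take the boundary condition in the Perron method in the sense of
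approximate limits, and impose it only where the open set has Lebesgue density one.
The resulting method extends the usual one, and we show that it makes every
bounded Borel function resolutive. This is a nonlinear counterpart of Brelot's theorem.
Conversely, every bounded solution arises in this way, from its exterior values and
its approximate boundary limits.
We also obtain a comparison principle in terms of approximate limits.
The results hold for all $0<s<1<p<\infty$ and for measurable kernels.
The proofs combine an energy inequality for differences of solutions
with Borel determinacy.}

\medskip
\noindent{\small\emph{Key words and phrases}:
Approximate limit, Borel determinacy, comparison principle,
fractional $p$-Laplacian, Perron solution, resolutivity.}

\medskip
\noindent{\small\emph{Mathematics Subject Classification} (2020):
Primary: 35R11. Secondary: 03E60, 31C45, 35J66.}

\section{Introduction}

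This paper is concerned with two basic questions about the equation $\LL u=0$:
which Dirichlet data determine a solution, and which solutions come from Dirichlet data?
Here
\[
\LL u(x)=2\,\mathrm{p.v.}\int_{\Rn}|u(x)-u(y)|^{p-2}(u(x)-u(y))k(x,y)\,dy,
\]
with $n\ge1$, $0<s<1<p<\infty$ and a symmetric measurable kernel $k$ such that
\begin{equation}\label{eq-kernel}
\Lambda^{-1}\le k(x,y)|x-y|^{n+sp}\le\Lambda .
\end{equation}
The model case is the fractional $p$-Laplacian.
In what follows, $\Om\subset\Rn$ is a nonempty bounded open set.

For harmonic functions the first question was answered by Brelot~\cite{Bre39}:
the upper and lower Perron solutions agree for all data that are integrable with respect
to harmonic measure, and thus for all bounded Borel data.
For the fractional Laplacian there are corresponding results by
Bliedtner--Hansen~\cite{BH86}, and the second question is answered by the
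representation theorem of Bogdan--Kulczycki--Kwa\'snicki~\cite{BKK}.
All these results rest on linearity.

For $p\ne2$, nonlocal Perron solutions were introduced by
Lindgren--Lindqvist~\cite{LL17} and Korvenp\"a\"a--Kuusi--Palatucci~\cite{KKP17},
and the theory was developed further by Bj\"orn--Bj\"orn--Kim~\cite{BBK}.
In \cite{BBK}, the upper Perron solution $\uP g$ of a function $g$ on $\Omc$
is the infimum of the $\LL$-superharmonic functions $v$ which are bounded from below
in $\Om$, majorize $g$ in $\Omc$ and satisfy
\begin{equation}\label{eq-classical}
\liminf_{\Om\ni y\to x}v(y)\ge g(x)\quad\text{for all }x\in\bdy\Om,
\end{equation}
while $\lP g=-\uP(-g)$.
It is shown there that $\lP g=\uP g$ for bounded measurable $g$ which are continuous
at the points of $\bdy\Om$, for certain Sobolev functions, and for their perturbations on
sets of capacity zero.
As pointed out in \cite[Section~1]{BBK}, the linear theory goes much further.

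We reach all bounded Borel data by reading \eqref{eq-classical} in a
measure-theoretic way. Let
\[
\bdy_*\Om=\biggl\{x\in\bdy\Om:\lim_{r\to0}\frac{|B(x,r)\cap\Om|}{|B(x,r)|}=1\biggr\}.
\]
This is a Borel set of measure zero.
Recall that $\apliminf_{y\to x}v(y)$ is the supremum of all $t$ such that $\{v<t\}$
has density zero at $x$. The approximate upper limit and the approximate limit are
defined accordingly.

\begin{deff}\label{def-Perron}
Let $g:\Omc\to\R$ be bounded and measurable.
A bounded function $v:\Rn\to\R$ is an \emph{upper function} for $g$ if
\begin{enumerate}
\item $v$ is $\LL$-superharmonic in $\Om$,
\item $v=g$ in $\Omc$,
\item $\apliminf_{y\to x}v(y)\ge g(x)$ for all $x\in\bdy_*\Om$.
\end{enumerate}
We say that $w$ is a \emph{lower function} for $g$ if $-w$ is an upper function for $-g$.
The \emph{approximate Perron solutions} $\uPa g$ and $\lPa g$ are the pointwise
infimum of all upper functions and the pointwise supremum of all lower functions,
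respectively.
If they coincide, then $g$ is \emph{approximately resolutive} and we write $\Pa g$.
\end{deff}

This method refines the usual one, since
\begin{equation}\label{eq-chain}
\lP g\le\lPa g\le\uPa g\le\uP g .
\end{equation}
The outer inequalities follow from \cite[Theorem~9.2]{BBK} and truncation.
The middle one is a consequence of Theorem~\ref{thm-comp} below.
In particular, $\Pa g=Pg$ whenever $g$ is resolutive in the sense of \cite{BBK}.
The following is our main result.

\begin{thm}\label{thm-Brelot}
\textup{(Resolutivity of Borel data)}
Let $g:\Omc\to\R$ be a bounded Borel function, or more generally
a bounded measurable function whose restriction to $\bdy_*\Om$ is Borel.
Then $g$ is approximately resolutive and $\Pa g$ is $\LL$-harmonic in $\Om$.
\end{thm}

In the converse direction, the method produces all bounded solutions.

\begin{thm}\label{thm-Fatou}
\textup{(Representation of bounded solutions)}
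Let $u:\Rn\to\R$ be bounded and $\LL$-harmonic in $\Om$, and let $F_u$ be the set of
points in $\bdy_*\Om$ at which $u$ has an approximate limit.
Let $g:\Omc\to\R$ be any bounded function such that $g=u$ a.e.\ in $\Omc$ and
\[
g(x)=\aplim_{y\to x}u(y)\quad\text{for all }x\in F_u .
\]
Then $g$ is approximately resolutive and $u=\Pa g$ in $\Om$.
\end{thm}

It follows that two bounded $\LL$-harmonic functions with the same exterior values
are equal as soon as their approximate limits agree at those points of $\bdy_*\Om$ where
both exist. Behind these results lies the following comparison principle.
As usual, quasievery point means every point outside a set of zero Sobolev capacity $C_{s,p}$.

\begin{thm}\label{thm-comp}
\textup{(Comparison principle)}
Let $w,v:\Rn\to\R$ be bounded, with $w$ $\LL$-subharmonic and $v$ $\LL$-superharmonic
in $\Om$. If $w\le v$ a.e.\ in $\Omc$ and
\[
\apliminf_{y\to x}w(y)\le\aplimsup_{y\to x}v(y)
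\quad\text{for quasievery }x\in\bdy_*\Om,
\]
then $w\le v$ in $\Om$.
\end{thm}

Let us comment on these statements.
In Theorem~\ref{thm-comp} it is the \emph{lower} limit of $w$ which is compared with
the \emph{upper} limit of $v$. Hence, for Borel data, one gets the same solution
if the approximate lower limit in Definition~\ref{def-Perron} is replaced by the
approximate upper limit, or by anything in between, such as the lower limit of the
mean values over $B(x,r)$.
The condition on $\bdy_*\Om$ cannot be dropped. If $\Om$ is a ball with a compact null set
$K$ removed, then $\bdy_*\Om=K$, and $K$ can have positive capacity for all $s$ and $p$.
Theorems~\ref{thm-Fatou} and~\ref{thm-comp} are of a nonlocal nature:
for the Laplacian in a slit disc, bounded solutions can take different values on the two
sides of the slit, and so are not described by a function on the boundary.
Finally, Theorem~\ref{thm-Brelot} concerns the two inner terms in \eqref{eq-chain}.
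We do not claim that the outer ones agree.

We next describe the proof and its background.
For $p\ne2$ there is no measure against which the data can be integrated.
In the local case, $p$-harmonic measure is not even subadditive on null sets
(Llorente--Manfredi--Wu~\cite{LMW}), and the almost everywhere Fatou theorem fails
(Wolff~\cite{Wolff}).
The classical nonlinear resolutivity theorems deal with continuous, Sobolev and,
in regular sets, semicontinuous data, see
Heinonen--Kilpel\"ainen--Martio~\cite[Chapter~9]{HeKiMa} and
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}.

Our substitute for additivity is a dichotomy (Theorem~\ref{thm-dich}).
Given two ordered solutions and a Borel set $E$, some part of their difference lives
on a compact subset of $E$, or on a compact subset of its complement.
It is deduced from Martin's Borel determinacy theorem~\cite{Martin75}.
The auxiliary game, and the way in which a strategy of the second player is used,
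are adapted from Martin~\cite{Martin98} and Maitra--Sudderth~\cite{MS}.
For other uses of games in nonlinear potential theory, see
Peres--Schramm--Sheffield--Wilson~\cite{PSSW} and Peres--Sheffield~\cite{PS}.

The second ingredient is that only points of density one matter
(Theorem~\ref{thm-density}). Related results for stable processes under
volume density conditions can be found in Wu~\cite{Wu}.
Here we compensate a loss in a ball by a gain on a subset of positive measure.
This idea is familiar from nonlocal boundary Harnack principles,
see \cite{BKK} and Ros-Oton--Serra~\cite{RS}.
Both ingredients require estimates for the difference of two solutions,
which are uniform up to the boundary although the solutions may have infinite energy.

The outline of the paper is as follows.
Section~\ref{sec-prelim} contains preliminaries, and the estimates for differences are
obtained in Section~\ref{sec-diff}.
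The dichotomy is proved in Section~\ref{sec-dich}, and points of density one are studied
in Section~\ref{sec-density}.
Theorems~\ref{thm-comp}, \ref{thm-Brelot} and~\ref{thm-Fatou} are then deduced in
Sections~\ref{sec-comp}, \ref{sec-res} and~\ref{sec-rep}, respectively.

\section{Solutions and capacity}\label{sec-prelim}

\emph{In the rest of the paper, $k$ satisfies \eqref{eq-kernel} and $G\subset\Rn$
denotes a nonempty bounded open set.
Unless said otherwise, the constants $C,c>0$ depend only on $n$, $s$, $p$, $\Lambda$ and
on a bound $M$ for the absolute values of the functions involved.}

\medskip

We write $\de u=u(x)-u(y)$, $\Phi(t)=|t|^{p-2}t$, $d\mu=k(x,y)\,dy\,dx$,
\[
\E(u,\theta)=\iint\Phi(\de u)\,\de\theta\,d\mu
\quad\text{and}\quad
\Gamma u(x)=\int_{\Rn}\frac{|\de u|^p}{|x-y|^{n+sp}}\,dy .
\]
If $0\le\eta\le1$ is $L$-Lipschitz, then $\Gamma\eta\le CL^{sp}$.
The space $W=W^{s,p}(\Rn)$ has the norm given by $\|u\|^p=\|u\|_{L^p}^p+[u]^p$, where
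$[u]^p=\int\Gamma u\,dx$, and $W_0(G)$ is the closure of $C_c^\infty(G)$ in $W$.
On $W_0(G)$, the seminorm is equivalent to the norm. Bounded sequences in $W$ have
subsequences converging weakly and a.e.
By the Sobolev inequality, there is $\chi=\chi(n,s,p)>1$ such that
\begin{equation}\label{eq-Sob}
r^{-n}|\{u\ge1\}|\le C(r^{sp-n}[u]^p)^{\chi}
\end{equation}
if $u\in W$ vanishes outside a ball of radius $r$. See \cite{DNPV} for these facts.

Let $\BB(G)$ consist of the bounded measurable functions on $\Rn$ which belong to
$W^{s,p}_{\rm loc}(G)$.
A function $u\in\BB(G)$ is a \emph{supersolution} in an open set $D\subset G$ if
$\E(u,\theta)\ge0$ for all $0\le\theta\in C_c^\infty(D)$, and a \emph{subsolution} if $-u$
is a supersolution. It is \emph{$\LL$-harmonic} in $D$ if it is both, and is continuous in $D$.
The letter $D$ is from now on reserved for open sets with smooth boundary.
An \emph{exhaustion} of $G$ is a sequence $D_1\Subset D_2\Subset\dots$ with union $G$.
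We use the following known results.

\begin{itemize}
\item[(F1)]
The bounded $\LL$-superharmonic functions in $G$ are exactly the bounded supersolutions
$v$ with $v(x)=\operatorname{ess\,lim\,inf}_{y\to x}v(y)$ for $x\in G$.
Every bounded supersolution has such a representative, and the minimum of two
supersolutions is a supersolution. See \cite[Section~8]{BBK} and \cite{KKP17}.
\item[(F2)]
For supersolutions in $G$ one can test with all $0\le\theta\in W$ having compact support
in $G$. If $u\in\BB(G)$ is a supersolution in $D\Subset G$, then one can test with all
$0\le\theta\in W$ vanishing a.e.\ outside $D$, since these belong to $W_0(D)$.
See \cite[Propositions~2.2 and~2.4]{BBK} and \cite{FSV}.
\item[(F3)]
For $f\in\BB(G)$ and $D\Subset G$ there is a unique $H_Df\in\BB(G)$ which is
$\LL$-harmonic in $D$ and equals $f$ outside $D$.
If $w,v\in\BB(G)$ are a subsolution and a supersolution in $D$ and $w\le v$ a.e.\
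outside $D$, then $w\le v$ a.e.
In particular, $H_D$ is monotone and does not increase distances in the supremum norm.
See \cite[Section~3]{BBK}.
\item[(F4)]
Uniformly bounded $\LL$-harmonic functions in an open set are locally equicontinuous
there \cite{DCKP}. An a.e.\ limit in $\Rn$ of uniformly bounded supersolutions is a
supersolution \cite[Theorem~10]{KKP17}.
\end{itemize}

Put $q=\min\{2,p\}$ and $\bar q=\max\{2,p\}$. On bounded intervals,
\begin{equation}\label{eq-Phi}
c|\alpha-\beta|^{\bar q-1}\le|\Phi(\alpha)-\Phi(\beta)|\le C|\alpha-\beta|^{q-1}.
\end{equation}
Consequently, if $0\le\theta\in W$ has compact support in $G$, and
$w,\wt\in\BB(G)$ agree a.e.\ in $\{\theta>0\}$, then
\begin{equation}\label{eq-modify}
\E(\wt,\theta)\le\E(w,\theta)+\int\theta(x)\int
\frac{C(w-\wt)_+^{q-1}(y)-c(\wt-w)_+^{\bar q-1}(y)}{|x-y|^{n+sp}}\,dy\,dx .
\end{equation}

It is convenient to use a capacity which ignores null sets. For measurable $A$, let
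\[
\Capp(A)=\inf\{\|\psi\|^p:\psi\in W,\ 0\le\psi\le1,\ \psi=1\text{ a.e.\ in }A\}.
\]
It is monotone and countably subadditive (take the supremum of admissible functions).
Moreover, $|A|\le\Capp(A)$ and $\Capp(\{|f|>\eps\})\le\eps^{-p}\|f\|^p$.
By weak compactness, $\Capp(\liminf_jA_j)\le\liminf_j\Capp(A_j)$.
Approximating $f\in W_0(G)$ by functions in $C_c^\infty(G)$, we see that
\begin{equation}\label{eq-W0}
\Capp(\{|f|>\eps\}\setm D_j)\to0\quad\text{for all $\eps>0$ and all exhaustions of $G$.}
\end{equation}
Finally, a compact set $K$ with $C_{s,p}(K)=0$ has open neighbourhoods $U$ with
arbitrarily small $\Capp(U)$, see \cite[Lemma~5.7]{BBK}.

\section{Estimates for differences of solutions}\label{sec-diff}

The point of the following inequality is that no energy of $w$ or $v$ appears on its
right-hand side. We let $T_\eps(t)=\min\{(t/\eps-1)_+,1\}$.

\begin{lem}\label{lem-energy}
Let $w,v,\phi\in\BB(G)$ with $|w|,|v|\le M$ and $\phi\ge0$, and let $\kappa\ge0$.
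Assume that $\zeta=(w-v-\phi)_+$ vanishes a.e.\ outside a compact subset of $G$ and that
\[
\E(w,\theta)\le-\kappa\int\theta\,dx\quad\text{and}\quad\E(v,\theta)\ge0
\quad\text{for all $\theta\in W$ with }0\le\theta\le\zeta .
\]
Then, with $Z(x,y)=\max\{\zeta(x),\zeta(y)\}$,
\begin{equation}\label{eq-energy}
\kappa\int\zeta^p\,dx+\iint Z^{p+1}|\de\zeta|^p\,d\mu\le C\iint Z^{q-1}|\de\phi|^p\,d\mu .
\end{equation}
In particular, for every $\eps>0$,
\begin{equation}\label{eq-level}
[T_\eps(\zeta)]^p\le C\eps^{-2p-1}\int_{\{\zeta>0\}}\Gamma\phi\,dx .
\end{equation}
\end{lem}

\begin{proof}
Let $a=\de w$, $b=\de v$, $d=\de\phi$ and $m=|a|+|b|+|d|$, so that $|\de\zeta|\le m$
and $Z\le2M$. The integrals
\begin{alignat*}{2}
X&=\iint Z^{p+1}m^p\,d\mu,&\qquad Y&=\iint Z^{p-1}m^{p-2}|\de\zeta|^2\,d\mu,\\
S&=\iint Z^{q-1}|d|^p\,d\mu,&\qquad R&=\iint Z^{p-1}m^{p-2}d^2\,d\mu,
\end{alignat*}
taken over $\{m>0\}$, are finite since $\zeta$ has compact support in $G$. We claim that
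\begin{equation}\label{eq-pointwise}
(\Phi(a)-\Phi(b))\,\de(\zeta^p)\ge Z^{p-1}m^{p-2}(c|\de\zeta|^2-Cd^2).
\end{equation}
By symmetry we may assume that $\de\zeta>0$. Then $\de\zeta\le a-b-d$ and
$Z^{p-1}\de\zeta\le\de(\zeta^p)\le pZ^{p-1}\de\zeta$.
If $a-b\ge|d|$, then $m\le2(|a|+|b|)$ and $\de\zeta\le2(a-b)$, so
$\Phi(a)-\Phi(b)\ge cm^{p-2}\de\zeta$.
Otherwise $|a-b|\le|d|$, and hence $\de\zeta\le2|d|$ and
$|\Phi(a)-\Phi(b)|\le Cm^{p-2}|d|$. In both cases \eqref{eq-pointwise} follows.
Testing both inequalities with a multiple of $\zeta^p$ therefore gives
\begin{equation}\label{eq-YR}
\kappa\int\zeta^p\,dx+cY\le CR .
\end{equation}

Next, if $\zeta(x)\ge\zeta(y)$, then
\[
\de((w+M)\zeta^{p+1})=aZ^{p+1}+(w(y)+M)\,\de(\zeta^{p+1}).
\]
We test the inequality for $w$ with a multiple of $(w+M)\zeta^{p+1}$, and the one for $v$
with a multiple of $(M-v)\zeta^{p+1}$. This yields
\[
\iint Z^{p+1}(|a|^p+|b|^p)\,d\mu\le C\iint Z^pm^{p-1}|\de\zeta|\,d\mu\le C(XY)^{1/2}.
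\]
Thus $X\le C(Y+S)\le C(R+S)$.
If $p\le2$, then $R\le S$. If $p>2$, then $R\le X^{1-2/p}S^{2/p}$ by H\"older's inequality.
In both cases $X+R\le CS$, which together with \eqref{eq-YR} proves \eqref{eq-energy}.
Finally, $|\de T_\eps(\zeta)|^p\le\eps^{-2p-1}Z^{p+1}|\de\zeta|^p$,
which gives \eqref{eq-level}.
\end{proof}

The first consequence is a lemma of De Giorgi type.

\begin{lem}\label{lem-DG}
There are $\beta_0=\beta_0(n,s,p)>0$ and $c_0>0$ with the following property.
Let $w,v\in\BB(G)$ with $|w|,|v|\le M$, let $t\ge0$ and $0<\eps\le1$, and let $B$ be a ball.
Assume that $h=(w-v-t)_+\chi_{2B}$ vanishes a.e.\ outside a compact subset of $G$ and that
$\E(w,\theta)\le0\le\E(v,\theta)$ for all $\theta\in W$ with $0\le\theta\le h$.
If $|\{h>0\}|\le c_0\eps^{\beta_0}|B|$, then $w-v\le t+\eps$ a.e.\ in $B$.
\end{lem}

\begin{proof}
Let $r$ be the radius of $B$. For $i\ge0$ put
\[
B_i=(1+2^{-i})B,\quad t_i=t+(1-2^{-i})\eps,\quad A_i=B_i\cap\{w-v>t_i\}.
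\]
Choose $(2^{i+1}/r)$-Lipschitz functions $\chi_{B_{i+1}}\le\eta_i\le\chi_{B_i}$ and use
Lemma~\ref{lem-energy} with $\phi=t_i+2M(1-\eta_i)$.
Then $\{\zeta>0\}\subset A_i$, and $\zeta>2^{-i-1}\eps$ in $A_{i+1}$.
By \eqref{eq-Sob} and \eqref{eq-level}, the numbers $y_i=|A_i|/r^n$ satisfy
\[
y_{i+1}\le C(2^{(3p+1)i}\eps^{-2p-1}y_i)^{\chi}.
\]
Hence $y_i\to0$, provided that $y_0\le c\eps^{\beta_0}$ with $\beta_0=(2p+1)\chi/(\chi-1)$.
\end{proof}

The next result says that, close to $\bdy G$, the difference of two solutions is
controlled by the nearby data. It is essential that $\ga'$ and $F$ do not depend on
$D$, $w$ or $v$.

\begin{prop}\label{prop-loc}
\textup{(Localization)}
Let $M,\eps,\ga>0$ and let $\phi\ge0$ be a bounded Lipschitz function on $\Rn$.
Then there are $\ga'>0$ and a compact set $F\subset G$ such that
\[
\Capp(\{w-v>\phi\}\setm D)\le\ga'
\quad\Longrightarrow\quad
\Capp(\{w-v>\phi+\eps\}\setm F)\le\ga
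\]
whenever $D\Subset G$, and $w,v\in\BB(G)$ are a subsolution and a supersolution in $D$ with
$|w|,|v|\le M$. If $\phi$ is constant, then one can take $F=\emptyset$.
\end{prop}

\begin{proof}
Let $F_i$ be the closures of the sets in an exhaustion of $G$, or $F_i=\emptyset$ if $\phi$
is constant. If the statement fails, then there are $D_i\Subset G$ and differences
$u_i=w_i-v_i$ such that
\[
\Capp(\{u_i>\phi\}\setm D_i)\to0\quad\text{and}\quad
\Capp(\{u_i>\phi+\eps\}\setm F_i)>\ga .
\]
Choose $0\le\psi_i\le1$ with $\|\psi_i\|\to0$ and $\psi_i=1$ a.e.\ in
$\{u_i>\phi\}\setm D_i$. Let $e=\eps/6$, $\phi_i=\phi+2M\psi_i$ and
$f_i=T_e((u_i-\phi_i)_+)$.
As $u_i\le\phi_i$ a.e.\ outside $D_i$, \eqref{eq-level} shows that $\{f_i\}$ is bounded in
$W_0(G)$. So we may assume that $f_i\to f\in W_0(G)$ weakly and a.e., with $0\le f\le1$.
If $\phi$ is constant, then \eqref{eq-level} also shows that $f=0$.

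Now let $\phi_i'=\phi_i+2e+4Mf$ and $\zeta_i=(u_i-\phi_i')_+$.
Then $\{\zeta_i>0\}\subset\{f_i=1\}\cap\{f<\frac12\}$, so $\chi_{\{\zeta_i>0\}}\to0$ a.e.
By \eqref{eq-level} and dominated convergence,
\[
[T_e(\zeta_i)]^p\le Ce^{-2p-1}\biggl([\psi_i]^p
+\int_{\{\zeta_i>0\}}(\Gamma\phi+\Gamma f)\,dx\biggr)\to0,
\]
and hence $\Capp(\{\zeta_i>2e\})\to0$. Since
\[
\{u_i>\phi+\eps\}\subset\{\zeta_i>2e\}\cup\{2M\psi_i>e\}\cup\{4Mf>e\},
\]
this and \eqref{eq-W0} give a contradiction.
\end{proof}

We also need the following simple stability property.

\begin{lem}\label{lem-stab}
Let $D\Subset G$, let $Y\subset D$ be finite and let $M,\eps>0$.
Then there is a compact set $L$ with $\overline D\subset L\subset G$ such that
$|H_Df_1-H_Df_2|\le\eps$ on $Y$ whenever $f_1,f_2\in\BB(G)$ are bounded by $M$ and
agree in $(L\setm D)\cup G^c$.
\end{lem}

\begin{proof}
Consider compact sets $L\subset G$ containing a fixed neighbourhood of $\overline D$, and let
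$N=G\setm L$. Put $u_i=H_Df_i$ and $\theta=(u_1-u_2)\chi_D\in W$. Then
\[
\iint(\Phi(\de u_1)-\Phi(\de u_2))\,\de\theta\,d\mu=0 .
\]
The integrand is nonnegative on $N^c\times N^c$, and is at least $c|\theta(x)|^{\bar q}$
on $D\times G^c$ by \eqref{eq-Phi}.
The integral over the complement of $N^c\times N^c$ is $O(|N|)$.
Thus $\int_D|\theta|^{\bar q}\,dx=O(|N|)$, uniformly in $f_1$ and $f_2$.
The claim follows by equicontinuity upon making $|N|$ small.
\end{proof}

\section{Boundary supports and a dichotomy}\label{sec-dich}

\begin{deff}
Let $u$ be a bounded measurable function on $G$. Its \emph{boundary support}
$\Sigma(u)=\Sigma_G(u)$ is obtained by removing from $\bdy G$ all points having a
neighbourhood $U$ such that
\begin{equation}\label{eq-support}
\lim_{j\to\infty}\Capp(\{x\in(U\cap G)\setm D_j:u(x)>\eps\})=0\quad\text{for all }\eps>0,
\end{equation}
for one (and thus every) exhaustion of $G$.

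A \emph{pair} $(a,b)$ in $G$ consists of two distinct bounded functions $a\le b$ on $\Rn$
which are $\LL$-harmonic in $G$ and agree outside $G$. Its \emph{support} is $\Sigma(b-a)$.
\end{deff}

The set $\Sigma(u)$ is compact and increases with $u$.
By subadditivity, \eqref{eq-support} holds for every closed set $U$ disjoint
from $\Sigma(u)$.

\begin{lem}\label{lem-limit}
Let $\{D_j\}$ be an exhaustion of $G$, and let $f_j,f_j'\in\BB(G)$ be uniformly bounded
with $f_j=f_j'$ outside $G$. Assume that $H_{D_j}f_j-H_{D_j}f_j'\to u$ pointwise in $G$.
If $x$ has a neighbourhood $U$ such that
$\Capp((U\setm D_j)\cap\{f_j-f_j'>\eps\})\to0$ for all $\eps>0$, then $x\notin\Sigma(u)$.
\end{lem}

\begin{proof}
Choose a neighbourhood $U'$ of $x$ and a Lipschitz function $\chi_{U'}\le\eta\le\chi_U$.
For given $\eps,\ga>0$, apply Proposition~\ref{prop-loc} with $\phi=\eps+2M(1-\eta)$
and let $j\to\infty$. By the lower semicontinuity of the capacity,
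$\Capp(\{y\in(U'\cap G)\setm F:u(y)>2\eps\})\le\ga$.
\end{proof}

\begin{lem}\label{lem-pair}
Let $w,v\in\BB(G)$ be a subsolution and a supersolution in $G$ such that $w\le v$
a.e.\ outside $G$ and $\tau:=\esssup(w-v)>0$.
\begin{enumerate}
\item $C_{s,p}(\Sigma(w-v))>0$. In particular, the support of a pair is never empty.
\item There is a pair $(a,b)$ in $G$ such that $b-a\le\tau$, $b\ge w$ a.e.\ and
$\Sigma(b-a)\subset\Sigma(w-v)$.
Moreover, $b\le z$ in $G$ for every bounded $z\ge\max\{w,v\}$ (a.e.\ in $\Rn$)
which is $\LL$-harmonic in $G$. If $v$ is $\LL$-harmonic in $G$, then $a=v$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise $\Sigma(w-v)$ has neighbourhoods of arbitrarily small capacity, and so
$\Capp(\{w-v>\eps\}\setm D_j)\to0$ for all $\eps>0$.
Proposition~\ref{prop-loc} with $\phi\equiv\eps$ then gives $w-v\le2\eps$ a.e.,
which is impossible for small $\eps$.

(b) Let $f=\max\{w,v\}$ in $G$ and $f=v$ outside $G$. By (F3),
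\[
H_{D_j}v\le v,\quad H_{D_j}f\ge w\quad\text{and}\quad
0\le H_{D_j}f-H_{D_j}v\le\tau\quad\text{a.e.}
\]
By (F4), $H_{D_j}v\to a$ and $H_{D_j}f\to b$ along a subsequence, where $a$ and $b$
are $\LL$-harmonic in $G$. All claims now follow from (F3) and Lemma~\ref{lem-limit}.
\end{proof}

We shall use Martin's theorem \cite{Martin75} in the form given in
Kechris~\cite[Theorem~20.5]{Kechris}: if two players alternately choose elements from a
discrete set (of any cardinality), and the first player's winning plays form a Borel
set in the product topology, then one of the players has a winning strategy.
Rules are incorporated by declaring that the first player to break one loses.

\begin{thm}\label{thm-dich}
\textup{(Dichotomy)}
Let $(a,b)$ be a pair in $G$ and $E\subset\Rn$ be a Borel set.
Then there is a function $z$ with $a\le z\le b$ such that either $(a,z)$ is a pair with
support in $E$, or $(z,b)$ is a pair with support in $E^c$.
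\end{thm}

\begin{proof}
\emph{Step 1. Choice of parameters.}
Let $|a|,|b|\le M$ and $h=b-a$. Fix $y_0\in G$ with $h(y_0)>0$, and put $\eps=h(y_0)/20$ and
$\eps_j=2^{-j}\eps$. Choose balls $B_0\subset B_0'\Subset G$ centred at $y_0$ such that
every function which is bounded by $M$ and $\LL$-harmonic in $B_0'$ oscillates by at
most $\eps$ in $B_0$.

For $j\ge1$, let $\QQ_j$ be the finite family of closed dyadic cubes of side length
$2^{-j}$ which meet $G$. For $Q\in\QQ_j$, fix a Lipschitz function
$\chi_Q\le\eta_Q\le\chi_{2Q}$ and let $\phi_Q=5\eps_j+2M(1-\eta_Q)$.
We also let $\QQ_0=\{\Rn\}$ and $\phi_{\Rn}\equiv5\eps$.
Starting with $\ga_0=\frac12|B_0|$ and $F_0=\emptyset$, Proposition~\ref{prop-loc}
recursively provides $\ga_j>0$ and compact sets $F_j\subset G$ such that
\begin{equation}\label{eq-choice}
\begin{split}
&\Capp(\{w-v>\phi_Q\}\setm D)\le\ga_{j+1}\,\#\QQ_{j+1}\\
&\qquad\Longrightarrow\quad\Capp((Q\setm F_j)\cap\{w-v>6\eps_j\})\le\ga_j
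\end{split}
\end{equation}
for all $j\ge0$, $Q\in\QQ_j$, and all $D$, $w$, $v$ as in that proposition.

Next we construct an exhaustion of $G$ with $F_j\subset D_j$, and finite sets
$Y_j\subset D_{j+1}$. Start with $Y_0=\{y_0\}$ and $D_1\supset B_0'\cup F_1$.
Given $D_j$ and $Y_{j-1}$, let $L_j$ be the compact set given by Lemma~\ref{lem-stab} for
$D_j$, $Y_{j-1}$ and $\eps_j$. Take $D_{j+1}\Subset G$ containing $L_j$, $F_{j+1}$ and
$\{x:\dist(x,G^c)\ge1/j\}$.
Choose $0<\rho_j<\min\{2^{-j},\dist(L_j,D_{j+1}^c)\}$ so that
\begin{equation}\label{eq-equi}
|u(x)-u(y)|\le\eps_j\quad\text{if $y\in L_j$ and $|x-y|<\rho_j$,}
\end{equation}
for all $u$ which are bounded by $M$ and $\LL$-harmonic in $D_{j+1}$.
Finally, choose a finite set $Y_j\subset L_j\setm D_j$ and Lipschitz functions $\pi_y\ge0$,
$y\in Y_j$, supported in $B(y,\rho_j)$, such that $\sum_y\pi_y\le1$ with equality on
$L_j\setm D_j$.

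For $f:Y_j\to[0,1]$, let
\[
H_j^-f=H_{D_j}\Bigl(a+h\sum_{y\in Y_j}f(y)\pi_y\Bigr),\quad
H_j^+f=H_{D_j}\Bigl(b-h\sum_{y\in Y_j}(1-f(y))\pi_y\Bigr).
\]
These functions lie between $a$ and $b$, and by the choice of $L_j$,
\begin{equation}\label{eq-pm}
H_j^+f\le H_j^-f+\eps_j\quad\text{on }Y_{j-1}.
\end{equation}

\emph{Step 2. The game.}
Let $t_0=\frac12$. In round $j\ge1$, Player~I chooses $f_j:Y_j\to[0,1]$ such that
\[
H_j^-f_j(y_{j-1})>(a+t_{j-1}h)(y_{j-1}).
\]
Player~II then chooses $y_j\in Y_j$ such that $t_j:=f_j(y_j)>0$.
A player who cannot move loses. An infinite play is won by Player~I if and only if
$y_j$ converges to a point in $E$. This is a Borel condition, so one of the players
has a winning strategy.

We claim that, possibly after replacing $(a,b,E)$ by $(-b,-a,E^c)$, there is a finitely
branching tree with levels $\TT_0=\{o\},\TT_1,\dots$, and for each $\sigma\in\TT_j$
a point $y_\sigma\in Y_j$ and a function $u_\sigma\in\BB(G)$, with the following properties.
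\begin{itemize}
\item[(i)] $a\le u_\sigma\le b$, and $u_\sigma$ is $\LL$-harmonic in $D_{j+1}$
if $\sigma\in\TT_j$.
\item[(ii)] $u_o(y_0)\ge a(y_0)+9\eps$.
\item[(iii)] If $\sigma\in\TT_{j-1}$, $x\notin D_j$ and $u_\sigma(x)>a(x)$, then $\sigma$ has a
child $\tau$ such that $|x-y_\tau|<2^{-j}$ and $u_\sigma(x)\le u_\tau(x)+4\eps_j$.
\item[(iv)] If the points $y_\sigma$ converge along an infinite branch, then the limit
is in $E$.
\end{itemize}
The nodes in $\TT_j$ will be positions after $j$ rounds, and $y_\sigma$ and $t_\sigma$
denote the corresponding $y_j$ and $t_j$.

Suppose first that Player~I has a winning strategy. We take all positions consistent
with it. For $\sigma\in\TT_{j-1}$, let $u_\sigma=H_j^-f$, where $f$ is the move
prescribed by the strategy. Then (i), (ii) and (iv) are clear.
For $x$ as in (iii), let $y$ maximize $f$ among the points with $\pi_y(x)>0$.
Then $f(y)>0$, so choosing $y$ leads to a child $\tau$. By \eqref{eq-equi},
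\[
u_\sigma(x)\le(a+t_\tau h)(x)\le(a+t_\tau h)(y)+\eps_j
<u_\tau(y)+\eps_j\le u_\tau(x)+2\eps_j .
\]

Suppose instead that Player~II has a winning strategy, and that the position
$\sigma\in\TT_{j-1}$ is consistent with it. For $y\in Y_j$, let $d(y)$ be the infimum of
$f(y)$ over all legal moves $f$ to which the strategy answers $y$, with $d(y)=1$ if there
is no such move. Then
\[
H_j^-d(y_\sigma)\le(a+t_\sigma h)(y_\sigma).
\]
Indeed, otherwise $f=(d-e)_+$ would be legal for small $e>0$, and the answer $y$ to it
would satisfy $0<f(y)<d(y)$, contrary to the definition of $d$.
We let $u_\sigma=H_j^+d$, so that
$u_\sigma(y_\sigma)\le(a+t_\sigma h)(y_\sigma)+\eps_j$ by \eqref{eq-pm}.
In particular, $u_o(y_0)\le b(y_0)-9\eps$.
For each $y$ with $d(y)<1$, we give $\sigma$ one child, by choosing a legal move $f$
which is answered by $y$ and satisfies $f(y)<d(y)+\eps_j/(2M)$.
If $x\notin D_j$ and $u_\sigma(x)<b(x)$, let $y$ minimize $d$ among the points with
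$\pi_y(x)>0$. Then $d(y)<1$, and the corresponding child $\tau$ satisfies
\[
u_\sigma(x)\ge(a+d(y)h)(x)\ge(a+t_\tau h)(y)-2\eps_j
\ge u_\tau(y)-3\eps_j\ge u_\tau(x)-4\eps_j .
\]
All infinite branches are plays won by Player~II.
Thus the functions $-u_\sigma$ satisfy (i)--(iv) for $(-b,-a,E^c)$, and the claim is proved.
It remains to construct from (i)--(iv) a pair $(a,z)$ with $z\le b$ and support in $E$.

\emph{Step 3. Localization.}
Call a node or a branch \emph{slow} if the points $y_1,y_2,\dots$ along it satisfy
$|y_{i+1}-y_i|\le(2+2\sqrt n)2^{-i}$ for all $i\ge1$. For $Q\in\QQ_j$, $j\ge0$, let
$\TT_Q$ be the set of slow $\sigma\in\TT_j$ with $\dist(y_\sigma,Q)<2^{-j}$, and let
\[
w_Q=\max(\{a\}\cup\{u_\sigma:\sigma\in\TT_Q\}).
\]
This is a subsolution in $D_{j+1}$. Fix $J\ge1$ and put
\[
z_J=H_{D_J}(a+h\xi_J),\quad\text{where }
\xi_J=\max\{\eta_Q:Q\in\QQ_J,\ \TT_Q\ne\emptyset\}
\]
(with $\max\emptyset=0$). We show by backward induction that
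\begin{equation}\label{eq-backward}
\Capp((Q\setm D_j)\cap\{w_Q-z_J>6\eps_j\})\le\ga_j
\quad\text{for }Q\in\QQ_j,\ 0\le j\le J,
\end{equation}
where $D_0=\emptyset$. For $j=J$ the set is empty, since either $w_Q=a$, or $z_J=b$ in
$Q\setm D_J$.

Let $j<J$ and $Q\in\QQ_j$, and let $x\notin D_{j+1}$ satisfy $w_Q(x)-z_J(x)>\phi_Q(x)$.
Then $w_Q(x)=u_\sigma(x)>a(x)$ for some $\sigma\in\TT_Q$. So $x\in G$, and $x\in2Q$ if $j\ge1$.
The child $\tau$ given by (iii) is therefore slow, and $\tau\in\TT_{Q'}$ for any
$Q'\in\QQ_{j+1}$ containing $x$. Hence
\[
w_{Q'}(x)-z_J(x)>5\eps_j-4\eps_{j+1}=6\eps_{j+1}.
\]
By the induction hypothesis, the set of such $x$ has capacity at most
$\ga_{j+1}\,\#\QQ_{j+1}$. Now \eqref{eq-choice} with $D=D_{j+1}$ gives \eqref{eq-backward}.

For $j=0$, \eqref{eq-backward} and $\ga_0<|B_0|$ show that $z_J\ge u_o-6\eps$ at some point
of $B_0$. So $z_J(y_0)\ge u_o(y_0)-8\eps\ge a(y_0)+\eps$.
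By (F4), a subsequence of $\{z_J\}$ converges to a function $z\le b$ such that $(a,z)$ is a pair.

Finally, let $x\in\Sigma(z-a)$. By Lemma~\ref{lem-limit}, every neighbourhood of $x$ meets
$\supp\xi_J$ for infinitely many $J$. So there are slow nodes $\sigma_i$, with levels tending
to infinity, such that $y_{\sigma_i}\to x$. As the tree is finitely branching, there is an
infinite branch each of whose nodes is an ancestor of infinitely many $\sigma_i$.
Its $j$th point is within $(2+2\sqrt n)2^{1-j}$ of $x$. Thus $x\in E$ by (iv).
\end{proof}

\section{Points of density one}\label{sec-density}

In this section we exploit the nonlocal character of $\LL$.
The following lemma has no error term in its conclusion, and can therefore be applied
to arbitrarily many balls in succession.

\begin{lem}\label{lem-compensate}
For all $M,\omega,\la>0$ there is $\tau_0=\tau_0(n,s,p,\Lambda,M,\omega,\la)>0$ such that
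the following holds for $0<\tau\le\tau_0$.
Let $z,z'\in\BB(G)$ be bounded by $M$ and $\LL$-harmonic in $D\Subset G$.
Let $B$ be a ball and $A\subset B\setm G$ be measurable with $|A|\ge\omega|B|$. If
\[
z-z'\le\tau\chi_B-\la\chi_A\quad\text{outside }D,
\]
then $z\le z'$ a.e.\ outside $4B$.
\end{lem}

\begin{proof}
The class of kernels is invariant under translations and scaling, so we may assume that
$B=B(0,1)$. In this proof, constants may also depend on $\omega$ and $\la$.
Let $\tau\le\min\{1,\la/2\}$ and $u=z-z'$, and note that $u\le\tau$ by (F3).
For a bounded Lipschitz function $\psi\ge0$, put
\[
w_\psi=\min\{z,z'+\psi\}+\tfrac12\la\chi_A\in\BB(G).
\]
In $A$ we have $w_\psi=z+\frac12\la\le z'$. By \eqref{eq-modify},
\begin{equation}\label{eq-strict}
\E(w_\psi,\theta)\le\int\theta(x)\biggl(C\int\frac{(u-\psi)_+^{q-1}(y)}{|x-y|^{n+sp}}\,dy
-\frac{c}{(1+|x|)^{n+sp}}\biggr)dx
\end{equation}
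for all $0\le\theta\in W$ vanishing outside $D\cap\{u\le\psi\}$.

\emph{Step 1. We have $u\le0$ in $4B\setm2B$.}
Assume that $u(x_1)>0$ at some point of this annulus. Let $\nu=(q-1)/(2sp)$, $L=2\tau^\nu$ and
\[
m=\sup_{y\in\Rn}(u_+(y)^\nu-L|y-x_1|)>0 .
\]
Choose $x_0$ at which the last expression exceeds $m/2$, and put $\sigma=u(x_0)\in(0,\tau]$ and
$r=\sigma^\nu/L\le\frac12$. Then $m<2\sigma^\nu$ and $|x_0-x_1|<r$.
So $B'=B(x_0,r)$ does not meet $B$, the point $x_0$ lies in $D$, and
$u_+(y)^\nu\le3\sigma^\nu+L|y-x_0|$ for all $y$. With $N=4^{1/\nu}$, this gives
\[
u\le N\sigma\ \text{ in }B'\quad\text{and}\quad
u_+(y)\le C\tau\min\{1,|y-x_0|^{1/\nu}\}\ \text{ for }y\notin B'.
\]
Let $w=w_\psi$ with $\psi\equiv N\sigma$. Since $(q-1)/\nu>sp$, the inner integral in
\eqref{eq-strict} is at most $C\tau^{q-1}$ for $x\in\frac12B'$.
Hence there is a constant $\kappa>0$ such that, for small $\tau$,
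$\E(w,\theta)\le-\kappa\int\theta\,dx$ for all $0\le\theta\in W$ vanishing outside
$D\cap\frac12B'$.

Fix an integer $I$ with $I(q-1)/2\ge\beta_0$. For $0\le i\le I$, let
\[
B_i=B\Bigl(x_0,\frac r2-\frac{ir}{4I}\Bigr),\quad t_i=\frac{i\sigma}{4I},\quad
A_i=B_i\cap\{u>t_i\}\subset D .
\]
Apply \eqref{eq-energy} to $w$, $z'$ and $\phi=t_i+N\sigma(1-\eta_i)$, where
$\chi_{B_{i+1}}\le\eta_i\le\chi_{B_i}$ is $(4I/r)$-Lipschitz.
As $w-z'\le N\sigma$ everywhere and $w=z$ in $B'$, we have
$0\le\zeta\le N\sigma\chi_{A_i}$, while $\zeta>\sigma/(4I)$ in $A_{i+1}$. Therefore
\[
|A_{i+1}|\le C\sigma^{q-1}r^{-sp}|A_i|=C'(\sigma\tau)^{(q-1)/2}|A_i|,
\]
and so $|A_I|\le C(\sigma\tau)^{\beta_0}r^n$.
If $\tau$ is small, then Lemma~\ref{lem-DG}, applied to $z$ and $z'$ with $t=\eps=\sigma/4$,
shows that $u\le\sigma/2$ a.e.\ in $B(x_0,r/8)$.
This contradicts the continuity of $u$ at $x_0$.

\emph{Step 2.}
Now choose $\psi\ge0$ with $\psi=0$ in $2B$ and $\psi=\tau$ outside $3B$.
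By Step~1, $(u-\psi)_+\le\tau\chi_{2B}$, and $\theta=(w_\psi-z')_+$ vanishes outside
$D\setm4B$. For small $\tau$, the monotonicity of $\Phi$ and \eqref{eq-strict} give
\[
0\le\E(w_\psi,\theta)-\E(z',\theta)\le-\frac c2\int\frac{\theta(x)\,dx}{(1+|x|)^{n+sp}} .
\]
Thus $\theta=0$ a.e. Since $w_\psi=z$ outside $4B$, the proof is complete.
\end{proof}

\begin{lem}\label{lem-Nomega}
Let $\omega>0$. No pair in $G$ has its support contained in the Borel set
\[
N_\omega=\biggl\{x\in\bdy G:\limsup_{r\to0}\frac{|B(x,r)\setm G|}{|B(x,r)|}>\omega\biggr\}.
\]
\end{lem}

\begin{proof}
Assume that $(a,b)$ is a pair with support $K\subset N_\omega$. Let $m=\sup(b-a)$ and
$M=\sup|a|+2m$. Take $\tau\le m/2$ as in Lemma~\ref{lem-compensate} for the parameters
$M$, $4^{-n}\omega$ and $m/2$. There is a ball $B_0\Subset G$ in which $b-a>m-\tau/2$.
By compactness and the Vitali covering lemma, there are pairwise disjoint open balls
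$B_1,\dots,B_l$ such that
\[
K\subset U:=\bigcup_{i=1}^l3B_i,\quad|B_i\setm G|>\omega|B_i|\quad\text{and}\quad
16B_i\cap B_0=\emptyset .
\]
Choose Lipschitz functions $\chi_{3B_i}\le\eta_i\le\chi_{4B_i}$. Let $f_0=b-m+\tau$ and
\[
f_j=f_0-\tau\max_{i\le j}\eta_i+\frac m2\sum_{i=1}^j\chi_{B_i\setm G},\quad1\le j\le l.
\]
For every $D\Subset G$, Lemma~\ref{lem-compensate} with $B=4B_j$ shows that
$H_Df_{j-1}\le H_Df_j$ a.e.\ in $B_0$. Hence
\begin{equation}\label{eq-B0}
H_Df_l\ge H_Df_0=f_0>a+\tau/2\quad\text{a.e.\ in }B_0 .
\end{equation}
On the other hand, $f_l\le a$ in $G^c\cup U$ and $f_l\le b$ in $G$.
Since $U^c$ does not meet $K$, it follows that $\Capp(\{f_l-a>\tau/4\}\setm D)\to0$
as $D$ runs through an exhaustion. By Proposition~\ref{prop-loc} with constant $\phi$,
also $\Capp(\{H_Df_l-a>\tau/2\})\to0$. This contradicts \eqref{eq-B0}.
\end{proof}

\begin{thm}\label{thm-density}
For every pair $(a,b)$ in $G$ there is a pair $(a,z)$ in $G$ with $z\le b$ and
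support in $\bdy_*G$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm-dich} with $E=\bdy_*G$, it suffices to show that the support of an
arbitrary pair $(a_0,b_0)$ meets $\bdy_*G$.
Apply Theorem~\ref{thm-dich} successively with $E=N_{1/i}^c$, $i=1,2,\dots$.
By Lemma~\ref{lem-Nomega}, the first alternative occurs each time. We get pairs $(a_0,b_i)$
with $b_i\le b_{i-1}$ and $\Sigma(b_i-a_0)\cap N_{1/i}=\emptyset$.
Their supports are nonempty, compact and decreasing, and any point in their intersection
belongs to $\Sigma(b_0-a_0)\cap\bdy_*G$.
\end{proof}

The dichotomy will be used in the following form.

\begin{cor}\label{cor-dich}
Let $w$ and $v$ be bounded and $\LL$-harmonic in $G$, with $w\le v$ a.e.\ outside $G$
and $\tau:=\sup_G(w-v)>0$. Let $E$ be a Borel set and $K=\Sigma(w-v)\cap\bdy_*G$.
Then there is a pair $(v,z)$ in $G$ with $z-v\le\tau$ and support in $K\cap E$, or a
pair $(z,w)$ in $G$ with $w-z\le\tau$ and support in $K\setm E$.
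\end{cor}

\begin{proof}
Apply Theorem~\ref{thm-dich} to the pair $(v,b)$ from Lemma~\ref{lem-pair}\,(b), and call the
resulting function $z'$. In the first alternative, it only remains to apply
Theorem~\ref{thm-density} to $(v,z')$.

In the second alternative $z'\ne b$, so the minimality of $b$ shows that $w>z'$ somewhere
in $G$. Moreover, $w-z'\le\tau$ and
$\Sigma(w-z')\subset\Sigma(b-z')\subset\Sigma(w-v)\setm E$.
Lemma~\ref{lem-pair}\,(b), with the subsolution $-z'$ and the supersolution $-w$,
followed by Theorem~\ref{thm-density}, now gives a pair $(-w,-z)$ as required.
\end{proof}

\section{The comparison principle}\label{sec-comp}

A small tilt makes it possible to reduce matters to a set on which two given functions
are almost constant.

\begin{lem}\label{lem-tilt}
Let $w$ and $v$ be bounded measurable functions on $\Rn$ with $\esssup(w-v)>0$.
Then there are $\la>0$ and $\alpha>\beta$ with the following property.
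For every $\rho>0$ there is $t\in\R$ such that $\wt=\la w-t$ satisfies
$0<\esssup(\wt-v)\le\rho\min\{1,\la\}$ and
\[
|w-\alpha|\le\rho\quad\text{and}\quad|v-\beta|\le\rho\quad\text{a.e.\ in }\{\wt\ge v\}.
\]
\end{lem}

\begin{proof}
Let $R\subset\R^2$ be the essential range of $(w,v)$, which is compact.
The function $m(\la)=\max_{(\alpha,\beta)\in R}(\la\alpha-\beta)$ is convex and $m(1)>0$.
At its points of differentiability the maximizer $(\alpha,\beta)$ is unique, since
$\alpha=m'(\la)$. Choose such a $\la>0$ so close to $1$ that $\alpha>\beta$.
By compactness, every $t<m(\la)$ sufficiently close to $m(\la)$ will do.
\end{proof}

\begin{prop}\label{prop-comp}
Let $w,v\in\BB(\Om)$ be a subsolution and a supersolution in $\Om$ with $w\le v$ a.e.\ in
$\Omc$ and $\esssup(w-v)>0$. Then there are an open set $G\subset\Om$ and a pair $(a,z)$
in $G$, with support $K\subset\bdy_*\Om$, such that
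\[
\apliminf_{y\to x}w(y)>\aplimsup_{y\to x}v(y)\quad\text{for all }x\in K .
\]
If $v$ is $\LL$-harmonic in $\Om$, then $a=v$.
\end{prop}

\begin{proof}
By (F1), we may assume that $w$ and $-v$ are upper semicontinuous in $\Om$.
Apply Lemma~\ref{lem-tilt} with $\rho=(\alpha-\beta)/4$.
Then $\wt$ is a subsolution, $\wt<v$ a.e.\ in $\Omc$, and the set
$X=\{x\in\Om:\wt(x)\ge v(x)\}$ is relatively closed in $\Om$.
Choose an open set $G$ with $X\subset G\subset\Om$ and
\[
\int_{G\setm X}\dist(y,\Omc)^{-n-1}\,dy<\infty .
\]
Then $G\setm X$ has density zero at every point of $\bdy\Om$.
As $\wt<v$ near each point of $\bdy G\cap\Om$, we have $\Sigma_G(\wt-v)\subset\bdy\Om$.
By Lemma~\ref{lem-pair}\,(b) and Theorem~\ref{thm-density}, there is a pair $(a,z)$ in $G$
with support $K\subset\bdy\Om\cap\bdy_*G$.
Every $x\in K$ is a point of density one for $X$. Hence $x\in\bdy_*\Om$ and
\[
\apliminf_{y\to x}w(y)\ge\alpha-\rho>\beta+\rho\ge\aplimsup_{y\to x}v(y).\qedhere
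\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comp}]
The support of a pair has positive capacity by Lemma~\ref{lem-pair}\,(a).
So Proposition~\ref{prop-comp} shows that $w\le v$ a.e.
For $D\Subset\Om$ we then get $w\le H_Dw\le v$ a.e.
By (F1) and the continuity of $H_Dw$, this holds everywhere in $D$.
\end{proof}

\section{Resolutivity of Borel data}\label{sec-res}

\emph{In this section, $g:\Omc\to\R$ is bounded and measurable.}

\begin{lem}\label{lem-harm}
The function $\lPa g$ is bounded and $\LL$-harmonic in $\Om$.
There is an increasing sequence of lower functions for $g$ converging to it locally
uniformly in $\Om$.
\end{lem}

\begin{proof}
We follow the standard argument, as in \cite[Theorem~9.1]{BBK}.
The function equal to $\inf g$ in $\Om$ and to $g$ in $\Omc$ is a lower function,
and all lower functions are at most $\sup g$ by Theorem~\ref{thm-comp}.
The class of lower functions is closed under finite maxima and under Poisson modifications
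in sets $D\Subset\Om$, see \cite[Theorem~8.5]{BBK}.
In particular, $\lPa g$ is lower semicontinuous in $\Om$.
It also follows that there are increasing lower functions $w_j$, $\LL$-harmonic in the
sets $D_j$ of an exhaustion, which converge to $\lPa g$ on a countable dense subset of $\Om$.
Their limit $w\le\lPa g$ is $\LL$-harmonic and the convergence is locally uniform, by (F4).
The lower semicontinuity of $\lPa g$ now gives $\lPa g=w$.
\end{proof}

The function $\lPa g$ need not itself be a lower function, and so it cannot be improved
simply by pasting. The following result overcomes this by gluing infinitely many lower
functions.

\begin{prop}\label{prop-glue}
Let $u=\lPa g$, let $G\subset\Om$ be open, and let $(u,z)$ be a pair in $G$ with support
$K\subset\bdy\Om\cap\bdy_*G$. If $z-u\le\rho$, then $\inf_Kg<\sup_Gu+\rho$.
\end{prop}

\begin{proof}
Assume instead that $\sup_Gu+\rho\le\inf_Kg$. Choose $0<\eps\le1$ and a ball $B_0\subset G$
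in which $z-u>7\eps$. We shall find a lower function which exceeds $u$ on a part of $B_0$.
Let $\ga>0$ be small, to be fixed at the end.
All functions below are bounded by some $M\ge1$ which is independent of $\ga$ and of the
indices.

\emph{Step 1. The obstacle.}
Let $N_i=\{x:\dist(x,K)<2^{-i}R\}$, where $R$ is so large that $\Om\subset N_1$, and let
$S=\{z-u>\eps\}\subset G$. As $K$ is the support of $(u,z)$, there are compact sets
$F_i\subset G$ with $\Capp(S\setm(N_{i+1}\cup F_i))<2^{-i}\ga$. Put
\[
S_0=\bigcup_{i=1}^\infty(F_i\cap\overline{N_i}).
\]
Then each $S_0\setm N_i$ is a compact subset of $G$, and $\Capp(S\setm S_0)<\ga$.
Choose $0\le\psi\le1$ with $\|\psi\|^p<\ga$ and $\psi=1$ a.e.\ in $S\setm S_0$.
Let $\eta=\sup_i\eta_i$, where $0\le\eta_i\le1$ is Lipschitz, has compact support in
$G\cap N_{i-1}$ and equals $1$ on $F_i\cap\overline{N_i}$.
Then $\eta$ is locally Lipschitz in $\Om$, equals $1$ on $S_0$ and vanishes near each
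point of $\bdy\Om\setm K$.

Let $\eps_i=2^{-i}\eps$. From the sequence in Lemma~\ref{lem-harm} we select lower functions
$w_1\le w_2\le\dots$ such that, with $X_i=\{x\in\Om\setm N_{i+1}:w_i(x)<u(x)-\eps\}$,
\begin{gather}
|\{u-w_i>\eps_i\}|\le c_0\eps_i^{\beta_0}|B(0,2^{-i-2}R)|,\label{eq-w1}\\
X_i\cap S_0=\emptyset\quad\text{and}\quad
\int_{X_i}\frac{dy}{|x-y|^{n+sp}}\le2^{-i}\ga\quad\text{for all }x\in S_0 .\label{eq-w2}
\end{gather}
This is possible by locally uniform convergence. Indeed, if $w_i$ is taken late enough in
the sequence, then $X_i$ misses a fixed neighbourhood of $S_0\setm N_{i+2}$.
So $\dist(X_i,S_0)$ stays bounded from below, while $|X_i|$ is as small as we wish.

Take Lipschitz functions $0\le\xi_i\le1$ with $\xi_i=0$ in $N_{i-1}$ and $\xi_i=1$ outside
$N_{i-2}$, and define
\[
\Psi=\rho\eta+\sup_{i\ge1}(w_i-2M\xi_i)\ \text{ in }\Om,\qquad\Psi=g\ \text{ in }\Omc .
\]
Away from $K$, the supremum is locally a finite maximum. Hence $\Psi\in\BB(\Om)$, and
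near each point of $\bdy\Om\setm K$ we have $\Psi\le w_i$ for some $i$.
Also $\Psi\le u+\rho\le\inf_Kg$ in $G$, and $G$ has density one at the points of $K$. Thus
\begin{equation}\label{eq-Psi-bdry}
\aplimsup_{y\to x}\Psi(y)\le g(x)\quad\text{for all }x\in\bdy_*\Om .
\end{equation}
Furthermore, $\Psi\ge w_1$ in $\Rn$ and $\Psi\ge w_{i+1}$ in $N_i$.
In $S_0\cap(N_i\setm N_{i+1})$ we have $\Psi\ge\rho+w_i\ge\rho+u-\eps$ by \eqref{eq-w2}, so
\begin{equation}\label{eq-Psi-S0}
\Psi\ge z-\eps\quad\text{in }S_0 .
\end{equation}

\emph{Step 2. A lower function.}
Let $\{D_j\}$ be an exhaustion of $\Om$. Let $-v_j$ solve the obstacle problem in $D_j$ with
obstacle and exterior data $-\Psi$, see \cite[Theorem~3.2]{BBK}.
Then $v_j\le\Psi$ is a subsolution in $D_j$, equal to $\Psi$ outside $D_j$, and
\begin{equation}\label{eq-obst}
\E(v_j,\theta)\ge0\quad\text{for all $\theta\in W$ with }0\le\theta\le\Psi-v_j .
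\end{equation}
By \cite[Lemma~3.5]{BBK}, $w_1\le v_{j+1}\le v_j$ a.e.
So $v=\lim_jv_j\le\Psi$ is a bounded subsolution in $\Om$, by (F4).
In view of (F1) and \eqref{eq-Psi-bdry}, it has a representative which is a lower function
for $g$. Consequently,
\begin{equation}\label{eq-v-le-u}
v\le u\quad\text{a.e.}
\end{equation}

\emph{Step 3. Comparison with $w_i$.}
We claim that $w_i-v_j\le t_i$ a.e.\ in $N_i$, where $t_1=0$ and $t_{i+1}=t_i+2\eps_i$.
This holds for $i=1$. If it holds for $i$, then up to a null set,
\[
N_i\cap\{w_{i+1}-v_j>t_i+\eps_i\}\subset\{u-w_i>\eps_i\}.
\]
Moreover, $(w_{i+1}-v_j)_+\chi_{N_i}\le\Psi-v_j$. By \eqref{eq-w1} and \eqref{eq-obst},
Lemma~\ref{lem-DG} applies to $w_{i+1}$ and $v_j$ in all balls $B(x,2^{-i-2}R)$ with
$x\in N_{i+1}$, and proves the claim for $i+1$. As $t_i\le2\eps$, we conclude that
\begin{equation}\label{eq-vj}
v_j\ge u-3\eps\quad\text{a.e.\ outside }X:=\bigcup_{i=1}^\infty X_i .
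\end{equation}

\emph{Step 4. Comparison with $z$.}
Let
\[
\tilde z=z-(u-3\eps-v_j)_++\eps\chi_{\Omc}\in\BB(G)\quad\text{and}\quad
\zeta=(\tilde z-v_j-4\eps-2M\psi)_+ .
\]
Since $\tilde z-v_j\le z-u+3\eps$, the function $\zeta$ vanishes a.e.\ outside $S_0$.
By \eqref{eq-Psi-S0}, $\zeta\le\Psi-v_j$. So $\zeta$ vanishes a.e.\ outside the compact set
$S_0\cap\overline{D_j}\subset G$.
By \eqref{eq-w2} and \eqref{eq-vj}, $\tilde z=z$ a.e.\ in $S_0$, and \eqref{eq-modify} gives
\[
\E(\tilde z,\theta)\le\int\theta(x)\biggl(C\ga
-c\eps^{\bar q-1}\int_{\Omc}\frac{dy}{|x-y|^{n+sp}}\biggr)dx\le0
\]
for all $\theta\in W$ with $0\le\theta\le\zeta$, provided that $\ga$ is small.
Together with \eqref{eq-obst}, this allows us to use \eqref{eq-level} with
$\phi=4\eps+2M\psi$. We obtain
\[
|\{\zeta>\eps\}|+|\{2M\psi>\eps\}|\le C_1\ga,
\]
where $C_1$ is independent of $\ga$ and $j$. Fix $\ga$ so that also $C_1\ga\le\frac12|B_0|$.
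Almost every point of $B_0\subset S$ outside these two sets lies in $S_0$, and at such points
$v_j\ge z-6\eps>u+\eps$. As $\{v_j\}$ decreases, it follows that $v\ge u+\eps$ on
at least half of $B_0$. This contradicts \eqref{eq-v-le-u}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Brelot}]
Let $v=\lPa g$ and $w=\uPa g$. They are $\LL$-harmonic in $\Om$ by Lemma~\ref{lem-harm}, they
agree in $\Omc$, and $v\le w$ by Theorem~\ref{thm-comp}. Assume that $v\ne w$.
Apply Lemma~\ref{lem-tilt} with $\rho=(\alpha-\beta)/4$, and let
\[
G=\{x\in\Om:\wt(x)>v(x)\}\quad\text{and}\quad m=\tfrac12(\alpha+\beta).
\]
Then $G$ is open and nonempty, $\wt\le v$ a.e.\ outside $G$, and
\begin{equation}\label{eq-window}
v+\rho\le m\le w-\rho\quad\text{in }G .
\end{equation}
Since $\wt-v$ is continuous in $\Om$ and vanishes on $\bdy G\cap\Om$, we have
$\Sigma_G(\wt-v)\subset\bdy\Om$. Note also that $\bdy\Om\cap\bdy_*G\subset\bdy_*\Om$.
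We apply Corollary~\ref{cor-dich} to $\wt$, $v$ and the Borel set
$E=\{x\in\bdy_*\Om:g(x)\ge m\}$.

In the first alternative, we get a pair $(v,z)$ in $G$ with $z-v\le\rho$, whose support
$K$ lies in $\bdy\Om\cap\bdy_*G$ and satisfies $\inf_Kg\ge m$.
By \eqref{eq-window}, this contradicts Proposition~\ref{prop-glue}.

In the second alternative, we get a pair $(z,\wt)$ in $G$ with $\wt-z\le\la\rho$, whose
support $K$ lies in $\bdy\Om\cap\bdy_*G$ and satisfies $\sup_Kg\le m$.
Then $(-w,-(z+t)/\la)$ is a pair with the same support, and its two members differ by at
most $\rho$. As $-w=\lPa(-g)$, this and \eqref{eq-window} contradict
Proposition~\ref{prop-glue} for $-g$. Hence $v=w$.
\end{proof}

\section{Representation of bounded solutions}\label{sec-rep}

When one of the two functions in the comparison principle is a solution, only the points
where it has an approximate limit need to be considered.

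\begin{prop}\label{prop-Fatou}
Let $u$ be bounded and $\LL$-harmonic in $\Om$, and let $w\in\BB(\Om)$ be a subsolution in $\Om$
with $w\le u$ a.e.\ in $\Omc$ and $\esssup(w-u)>0$. Then there is $x\in F_u$ such that
\[
\apliminf_{y\to x}w(y)>\aplim_{y\to x}u(y).
\]
\end{prop}

\begin{proof}
Proposition~\ref{prop-comp} gives an open set $G_1\subset\Om$ and a pair $(u,z_1)$ in $G_1$
with support $K_1\subset\bdy_*\Om$. It suffices to find $x\in K_1\cap F_u$.

Assume that $(u,z_i)$ is a pair in $G_i$ with support $K_i$.
Apply Lemma~\ref{lem-tilt} to $z_i$ and $u$, with $\rho=\min\{1/i,(\alpha-\beta)/4\}$.
Denote the tilted function by $\tilde z_i$ and let
$G_{i+1}=\{x\in G_i:\tilde z_i(x)>u(x)\}$.
Then $\tilde z_i\le u$ a.e.\ outside $G_{i+1}$. In $G_{i+1}$, we have $z_i-u>\rho$ and the
oscillation of $u$ is at most $2/i$.
If $F\subset G_i$ is compact and $\eps>0$, then $F\cap\{\tilde z_i-u\ge\eps\}$ is a compact
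subset of $G_{i+1}$. It therefore follows from \eqref{eq-support} that
$\Sigma_{G_{i+1}}(\tilde z_i-u)\subset K_i$.
Lemma~\ref{lem-pair}\,(b) and Theorem~\ref{thm-density} now provide a pair $(u,z_{i+1})$ in
$G_{i+1}$ with support $K_{i+1}\subset K_i\cap\bdy_*G_{i+1}$.

The nonempty compact sets $K_i$ have a common point $x$.
All $G_{i+1}$ have density one at $x$, and so $u$ has an approximate limit there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Fatou}]
Let $g^\pm$ be obtained from $g$ by changing its values on the null set $\bdy_*\Om\setm F_u$
to $\pm\sup|g|$. The approximate upper and lower limits of $u$ are Borel functions,
so the restrictions of $g^\pm$ to $\bdy_*\Om$ are Borel.
By Theorem~\ref{thm-Brelot}, $g^\pm$ are approximately resolutive.
Changes on null sets in $\Omc$ do not affect $\LL$-superharmonicity, and hence
\[
\Pa g^-\le\lPa g\le\uPa g\le\Pa g^+\quad\text{in }\Om .
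\]
If $w$ is a lower function for $g^+$, then
$\aplimsup_{y\to x}w(y)\le\aplim_{y\to x}u(y)$ for all $x\in F_u$.
By Proposition~\ref{prop-Fatou} and (F1), $w\le u$ in $\Om$.
Thus $\Pa g^+\le u$ in $\Om$. Applying this to $-u$ shows that $\Pa g^-\ge u$ in $\Om$,
which concludes the proof.
\end{proof}

\end{document}
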